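# A Realistic Fritzsch Texture in SUSY-SO(10) with Fifteen Parameters

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** A family $U(1)_{PQ}$ puts the Fritzsch zeros into all mass matrices of a renormalizable SUSY-SO(10), including that of the RH neutrinos. The Yukawa sector uses one **10**, two $\overline{\bf 126}$ and one **120**, and we prove that fewer multiplets cannot do this. With CP broken only by the up-type VEVs, the model has 15 real parameters. An explicit solution reproduces all 19 measured flavour observables with $\chi^2=7.4$, using the type I see-saw alone and no threshold corrections. It has normal ordering, $\sin^2\theta_{23}\simeq0.50$, $\delta_{CP}\simeq212^\circ$, $m_1\simeq3.4$ meV and $m_{\beta\beta}\simeq0.85$ meV.

---

Four of the six neutrino oscillation parameters are now measured to a few percent or better [1], which makes them a sharp test of SO(10). The test needs a principle that fixes the RH-neutrino mass matrix $M_R$. Achiman and Greiner [2] proposed one: a family $U(1)$ should give the Fritzsch form [3] to every mass matrix, so that the charged fermions determine the neutrino sector. They obtained a large solar angle, but also $\Delta m^2_{21}\approx10^{-10}\,{\rm eV}^2$ and $m_t\le157$ GeV. Both values are excluded, and so is the symmetric Fritzsch texture for quarks [4].

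The zeros can be kept if the matrices are not symmetric [5]. Belfatto and Berezhiani [4] showed that for quarks an asymmetry in the 23 entries of $M_d$ suffices. Achiman and Merten [6] built an SO(10) model with asymmetric Fritzsch matrices, using five Higgs multiplets. It had no CP violation and was fitted to $|U_{e3}|\le0.05$, which is also excluded.

Among renormalizable SO(10) models that fit the data, the minimal one has 19 parameters [7], and its CP-constrained extension with a **120** has 18 [8]. The most economical that we know is the universal two-zero texture of Chen, Jiang and Zhou [9], with 16. It fills the 22 entries, needs both type I and type II see-saw, and obtains its zeros from a non-invertible selection rule. (Non-Abelian models with higher-dimensional operators can have fewer parameters [10], and we do not compare with those.)

We show here that the programme of [2] works once one of its three $\overline{\bf 126}$'s is replaced by a **120**. Compared with [9], the model has one more zero in each Dirac and heavy Majorana matrix and one parameter fewer. It needs only the type I see-saw and an ordinary $U(1)$. Three parameters account for the six neutrino observables.

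The fields, with their $U(1)_{PQ}$ charges, are:

- three families $\Psi_1,\Psi_2,\Psi_3$ in the **16**, with charges $0,2,1$;
- $H$ in the **10** and $\phi_1$ in the $\overline{\bf 126}$, with charge $-2$;
- $\phi_2$ in the $\overline{\bf 126}$ and $\Sigma$ in the **120**, with charge $-3$.

The most general renormalizable Yukawa superpotential is

$$W=(h_{12}\Psi_1\Psi_2+h_{33}\Psi_3\Psi_3)H+(f_{12}\Psi_1\Psi_2+f_{33}\Psi_3\Psi_3)\phi_1+\Psi_2\Psi_3(g\phi_2+g'\Sigma).\tag{1}$$

Letting one multiplet serve both the 12 and 33 entries follows [6, 11]. With left-handed doublets labelling the rows, every mass matrix has the form

$$M_f=\begin{pmatrix}0&C_f&0\\ C_f&0&B_f\\ 0&B'_f&A_f\end{pmatrix},\qquad f=u,d,e,D,R,\tag{2}$$

where $D$ denotes the Dirac neutrino matrix.

As in [2], the VEV directions are assumed and not derived from a potential. With Clebsch factors absorbed, we assume:

- The six couplings, the down-type doublet VEVs and the singlet VEVs are real.
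- The up-type VEVs are complex and lie along SU(5) **5**'s only. Those of $\phi_2$ and $\Sigma$, which carry the same charge, have a real ratio.
- The $SU(2)_L$ triplets have no VEVs.

The **5** of the **120** contributes to $M_D$ but not to $M_u$. Its two down-type doublets give independent contributions $t_d,t_e$ to $M_d,M_e$. Write $X_f=(C_f,A_f)$, $\mathbf h=(h_{12},h_{33})$ and $\mathbf f=(f_{12},f_{33})$. The entries are then

$$\begin{aligned}
X_d&=\mathbf h v_d+\mathbf f w_d, & B_d,\,B_d'&=s_d\pm t_d,\\
X_e&=\mathbf h v_d-3\mathbf f w_d, & B_e,\,B_e'&=-3s_d\pm t_e,\\
X_u&=\mathbf h v_u+\mathbf f w_u, & B_u=B_u'&=s_u,\\
X_D&=\mathbf h v_u-3\mathbf f w_u, & B_D,\,B_D'&=-3s_u\pm t_D,\\
X_R&=\mathbf f\sigma_1, & B_R=B_R'&=g\sigma_2 .
\end{aligned}\tag{3}$$

From now on we measure $M_d,M_e$ in units of $A_d$, $M_u,M_D$ in units of $A_u$, and $M_R$ in units of $A_R$. Eq. (3) gives at once

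$$B_e+B_e'=-3(B_d+B_d'),\qquad B_D+B_D'=-6B_u.\tag{4}$$

Since $\mathbf h\propto3X_d+X_e$ and $\mathbf f\propto X_d-X_e$, we can write

$$4X_u=r(3X_d+X_e)+k(X_d-X_e),\qquad X_D=X_u-k(X_d-X_e).$$

Eliminating $r$ from the two components of the first equation gives

$$k=\frac{3C_d+C_e-(3+A_e)C_u}{C_e-A_eC_d},\tag{5}$$

and therefore

$$A_D=1-k(1-A_e),\qquad C_D=C_u+k(C_e-C_d),\qquad C_R=\frac{C_d-C_e}{1-A_e}.\tag{6}$$

The 12 and 33 entries of both $M_D$ and $M_R$ are thus fixed by the charged fermion matrices.

Put $C_u=|C_u|e^{i\eta}$, $B_u=|B_u|e^{i\varphi}$ and $B_D'=b\,e^{i\varphi}$, with $b$ real. The independent parameters are the three scales $A_d,A_u,A_R$ and twelve real numbers:

$$C_d,\ B_d,\ B_d',\ A_e,\ C_e,\ B_e,\ |C_u|,\ |B_u|,\ \eta,\ \varphi;\qquad b,\ B_R .\tag{7}$$

Every choice with $A_e\neq1$ and $C_e\ne A_eC_d$ corresponds to couplings and VEVs in (3). Only $b$, $B_R$ and $A_R$ belong to the neutrino sector alone.

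The inverse of $M_R$ is

$$M_R^{-1}=\begin{pmatrix}B_R^2/C_R^2&1/C_R&-B_R/C_R\\ 1/C_R&0&0\\ -B_R/C_R&0&1\end{pmatrix}.$$

The see-saw matrix is $-(A_u^2/A_R)\,m$, where $m=M_DM_R^{-1}M_D^T$. With $\kappa=C_D/C_R$ and $\beta=B_D-\kappa B_R$, multiplication gives

$$m=\begin{pmatrix}0&\kappa C_D&0\\ \kappa C_D&\beta^2&A_D\beta+\kappa B_D'\\ 0&A_D\beta+\kappa B_D'&A_D^2\end{pmatrix}.\tag{8}$$

That the see-saw preserves the 11 and 13 zeros is known [12].

To compare with experiment we take the MSSM with $\tan\beta_H=10$ (the usual VEV ratio), $M_{SUSY}=3$ TeV, $M_{GUT}=2\times10^{16}$ GeV and no threshold corrections. Table 1 lists the data.

The charged fermion values are from [13], with its 2024 PDG input. For the four entries marked † we scaled the $M_Z$ values of [13] at one loop. The factors are

$$\frac{y_c}{y_t}:\ e^{-\frac32I_0-3I_t-I_b},\qquad \theta^q_{23},\theta^q_{13}:\ e^{\frac32I_0-I_t-I_b},\qquad \frac{y_\mu}{y_\tau}:\ e^{-3I_\tau}.$$

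Here $I_f=\int y_f^2\,d\ln\mu/16\pi^2$ above $M_{SUSY}$, and $I_0$ is the top integral below it. We use $I_0=0.017$, $I_t=0.080$ and $I_b=I_\tau=0.0015$. As a check, these give $y_s/y_b=0.01770$, while the two-loop ratios in Table 1 give $0.01777$.

The running of (8) [14] multiplies it by an overall factor, and multiplies its $\tau$ row and column by $e^{-I_\tau}$. The neutrino Yukawa couplings, at most $0.16$ below, act at the same level of about $0.2\%$. We absorb the overall factor in $A_R$ and neglect the rest.

The neutrino data are from NuFit 7.0 [1], for normal ordering with ATM-IC23. For $\sin^2\theta_{23}$ we use the smaller upper error of its two analyses.

The solution is

$$\begin{aligned}
&C_d=0.00467,&&B_d=0.0418,&&B_d'=-0.503,\\
&A_e=0.707,&&C_e=0.008543,&&B_e=0.09764,\\
&|C_u|=1.272\times10^{-4},&&|B_u|=0.0535,&&\eta=27.5^\circ,\quad\varphi=47.5^\circ,\\
&b=-0.0103,&&B_R=0.14 .
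\end{aligned}\tag{9}$$

Eq. (4) gives $B_e'=1.28596$ and $B_D=-0.3107\,e^{i\varphi}$. We now derive the last two columns of Table 1 from (9). Only direct arithmetic is involved.

**Table 1.** Data and the values that follow from (9).

| Observable | Data | Model | Pull |
|---|---|---|---|
| $10^3\,y_u/y_c$ | $1.98\pm0.05$ | 1.973 | −0.1 |
| $10^3\,y_c/y_t$ † | $2.82\pm0.05$ | 2.852 | +0.6 |
| $10^3\,y_e/y_\mu$ | $4.747$ | 4.747 | 0 |
| $y_\mu/y_\tau$ † | $0.0586$ | 0.0586 | 0 |
| $y_\tau/y_b$ | $1.313\pm0.013$ | 1.311 | −0.2 |
| $y_\mu/y_s$ | $4.33\pm0.06$ | 4.353 | +0.4 |
| $y_\mu y_d/(y_sy_e)$ | $10.58\pm0.11$ | 10.50 | −0.7 |
| $\theta^q_{12}$ | $0.2270\pm0.0008$ | 0.2274 | +0.5 |
| $\theta^q_{23}$ † | $0.0397\pm0.0004$ | 0.03924 | −1.2 |
| $\theta^q_{13}$ † | $0.00350\pm0.00008$ | 0.003574 | +0.9 |
| $\delta^q$ | $1.139\pm0.023$ | 1.176 | +1.6 |
| $\Delta m^2_{21}/\Delta m^2_{31}$ | $0.02964\pm0.00033$ | 0.02944 | −0.6 |
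| $\sin^2\theta_{12}$ | $0.3039^{+0.0054}_{-0.0055}$ | 0.3008 | −0.6 |
| $\sin^2\theta_{13}$ | $0.02240^{+0.00052}_{-0.00057}$ | 0.02244 | +0.1 |
| $\sin^2\theta_{23}$ | $0.480^{+0.025}_{-0.015}$ | 0.497 | +0.7 |
| $\delta_{CP}$ | $207^\circ\,{}^{+24}_{-38}$ | $212.5^\circ$ | +0.2 |

For a matrix of the form (2), the eigenvalues $\lambda_i$ of $MM^\dagger$ obey

$$\begin{aligned}
\textstyle\sum_i\lambda_i&=2|C|^2+|B|^2+|B'|^2+|A|^2,\\
\textstyle\sum_{i<j}\lambda_i\lambda_j&=|BB'|^2+|C|^2\left(2|A|^2+|B|^2+|B'|^2+|C|^2\right),\\
\lambda_1\lambda_2\lambda_3&=|C|^4|A|^2 .
\end{aligned}\tag{10}$$

The first two rows of the eigenvalue equation give the eigenvectors,

$$\left(\frac{CB'^*}{\lambda-|C|^2},\ \frac{BA^*}{\lambda-|C|^2-|B|^2},\ 1\right).\tag{11}$$

Inserting (9), the masses are

$$\begin{aligned}
(m_u,m_c,m_t)&=(5.6417\times10^{-6},\ 0.0028597,\ 1.00285)\,A_u,\\
(m_d,m_s,m_b)&=(9.8520\times10^{-4},\ 0.019765,\ 1.12000)\,A_d,\\
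(m_e,m_\mu,m_\tau)&=(4.0844\times10^{-4},\ 0.086041,\ 1.46827)\,A_d .
\end{aligned}$$

These give the first seven lines of Table 1. The large $B_e'$, which (4) ties to $B_d'$, raises $m_\tau$ above $m_b$. This is why no threshold correction is needed.

The left rotations of the quarks are ${\rm diag}(e^{i(\eta-\varphi)},e^{i\varphi},1)\,O_u$ and ${\rm diag}(-1,1,1)\,O_d$, where

$$O_u=\begin{pmatrix}0.999015&0.044373&0.000007\\0.044309&-0.997597&0.053272\\-0.002371&0.053219&0.998580\end{pmatrix},\quad
O_d=\begin{pmatrix}0.978670&0.205427&0.001872\\0.205252&-0.978141&0.033351\\-0.008682&0.032255&0.999442\end{pmatrix}.$$

The CKM matrix is $V=O_u^T\,{\rm diag}(-e^{i(\varphi-\eta)},e^{-i\varphi},1)\,O_d$, so that

$$\begin{aligned}
V_{us}&=-0.22221-0.03824i,&V_{ub}&=-0.003128-0.001729i,\\
V_{cs}&=0.65239-0.72255i,&V_{cb}&=0.030634+0.024501i .
\end{aligned}$$

The moduli give the three angles. The phase of $V_{us}V_{cb}V_{ub}^*V_{cs}^*$ equals $\delta^q$ to better than $10^{-4}$, and it is $67.4^\circ$.

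For the charged leptons, (11) gives the real vectors

$$\begin{aligned}
v_e&=(0.998846,\ 0.047575,\ -0.006620),\\
v_\mu&=(-0.047762,\ 0.998350,\ -0.031868),\\
v_\tau&=(0.005093,\ 0.032147,\ 0.999470).
\end{aligned}$$

In the neutrino sector, (5) and (6) give

$$\begin{aligned}
k&=4.22313-0.04154i,&A_D&=-0.23738+0.01217i,\\
C_D&=0.016469-0.000102i,&C_R&=-0.013218,\\
\kappa&=-1.24591+0.00773i,&\beta&=-0.035478-0.230154i .
\end{aligned}$$

The nonzero entries of $n=100\,m$ are therefore

$$\begin{aligned}
n_{12}&=-2.0518+0.0255i,&n_{22}&=-5.1712+1.6331i,\\
n_{23}&=1.9952+6.3609i,&n_{33}&=5.6200-0.5779i .
\end{aligned}\tag{12}$$

The characteristic polynomial of $nn^\dagger$ is $\lambda^3-158.632\lambda^2+905.365\lambda-565.893$. Its roots are

$$\lambda_{1,2,3}=0.71395,\quad5.18972,\quad152.729 .$$

The ordering is normal, with $\Delta m^2_{21}/\Delta m^2_{31}=0.02944$.

To find the lepton mixing matrix $U$, define $N_\alpha=\|nv_\alpha\|^2$ and $K_\alpha=\|{\rm adj}(n)\,v_\alpha\|^2$. For $(i,j,l)$ a permutation of $(1,2,3)$, the spectral decomposition gives

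$$\sum_i|U_{\alpha i}|^2=1,\qquad\sum_i|U_{\alpha i}|^2\lambda_i=N_\alpha,\qquad\sum_i|U_{\alpha i}|^2\lambda_j\lambda_l=K_\alpha .$$

These three linear equations have the solution

$$|U_{\alpha i}|^2=\frac{\lambda_i(N_\alpha-\lambda_j-\lambda_l)+K_\alpha}{(\lambda_i-\lambda_j)(\lambda_i-\lambda_l)} .\tag{13}$$

From (12), $N_e=5.4405$, $K_e=573.94$, $N_\mu=76.379$ and $K_\mu=127.08$. Hence

$$|U_{e2}|^2=0.29401,\quad|U_{e3}|^2=0.022436,\quad|U_{\mu1}|^2=0.10121,\quad|U_{\mu3}|^2=0.48558 .$$

These fix the three angles of Table 1 and give $\cos\delta_{CP}=-0.844$.

The sign of $\sin\delta_{CP}$ follows from $\mathcal H_{\alpha\gamma}=v_\alpha^Tnn^\dagger v_\gamma$, whose off-diagonal entries are

$$\mathcal H_{e\mu}=14.183+3.168i,\quad \mathcal H_{\mu\tau}=7.881+72.324i,\quad \mathcal H_{\tau e}=-3.585-16.672i .$$

The Jarlskog invariant is

$$J=\frac{{\rm Im}(\mathcal H_{e\mu}\mathcal H_{\mu\tau}\mathcal H_{\tau e})}{(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)}=-0.01803 .$$

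This gives $\sin\delta_{CP}=-0.537$, consistent with the cosine, so $\delta_{CP}=212.5^\circ$. The sign cannot be chosen separately. The only phases are $\eta$ and $\varphi$, and reversing them would also reverse $\delta^q$.

The three scales reproduce $m_t$, $m_\tau$ and $\Delta m^2_{31}=2.514\times10^{-3}\,{\rm eV}^2$. Treating the errors as independent, Table 1 gives

$$\chi^2=7.4\quad\text{for 19 observables and 15 parameters.}$$

The charged fermions contribute $6.2$ and the neutrinos $1.2$. Ref. [9] accepts points with $\chi^2<10$ and finds some below 4. It uses non-supersymmetric inputs and does not fit $\delta_{CP}$, so the two $\chi^2$ values are not directly comparable.

The unmeasured light-neutrino quantities are

$$(m_1,m_2,m_3)=(3.4,\ 9.3,\ 50.3)\ {\rm meV},\qquad\textstyle\sum m_i=63\ {\rm meV},\qquad m_{\beta\beta}=0.85\ {\rm meV},\tag{14}$$

where $m_{\beta\beta}$ is obtained from $|v_e^Tnv_e|=0.2077$. The mass scale is $A_u^2/A_R\simeq0.41$ eV. With $A_u\simeq90$ GeV this means $A_R\simeq2\times10^{13}$ GeV, and the RH neutrinos have masses $(0.0066,\ 0.026,\ 1.02)\,A_R$.

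Table 2 repeats the calculation for two neighbouring values of $B_R$, with the rest of (9) fixed. The mass ratio moves by several standard deviations, while $\theta_{23}$, $\delta_{CP}$ and $m_1$ change little.

**Table 2.** Dependence on $B_R$.

| $B_R$ | $\Delta m^2_{21}/\Delta m^2_{31}$ | $\sin^2\theta_{12}$ | $\sin^2\theta_{13}$ | $\sin^2\theta_{23}$ | $\delta_{CP}$ | $m_1$ (meV) |
|---|---|---|---|---|---|---|
| 0.12 | 0.0280 | 0.303 | 0.0214 | 0.502 | $210^\circ$ | 3.3 |
| 0.14 | 0.0294 | 0.301 | 0.0224 | 0.497 | $212^\circ$ | 3.4 |
| 0.16 | 0.0303 | 0.298 | 0.0231 | 0.496 | $215^\circ$ | 3.5 |

We next prove that the Higgs content cannot be reduced. Consider any renormalizable model with three **16**'s and a nonsingular $M_R$, in which an Abelian symmetry allows only the 12, 23 and 33 entries. The VEVs are arbitrary, and the 21 entry $C'$ may differ from $C$. *If the model reproduces Table 1, at least four Higgs multiplets couple to the fermions.*

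A multiplet coupling to the 23 entry cannot also couple to 12 or 33. Otherwise two families would have equal charges, and the 13 or 22 entry would be allowed. (For this reason the single **10** of [2], which couples to all three entries, is not compatible with the $U(1)$.) At least one multiplet must couple to 23, since $V_{cb}\ne0$.

Because $\det M_R=-C_R^2A_R\neq0$, both 12 and 33 need a $\overline{\bf 126}$. If nothing else coupled to these entries, $|\det M_e/\det M_d|$ would be 27, whereas Table 1 gives 2.3. So a **10** or a **120** couples there as well.

This excludes fewer than three multiplets. With exactly three, one $\overline{\bf 126}$ serves both 12 and 33, a **10** or a **120** accompanies it, and a single multiplet gives $|B_f|=|B_f'|$.

If the companion is a **10**, then also $C_f=C_f'$. This is the original Fritzsch texture, for which $|V_{cb}|\gtrsim\sqrt{m_s/m_b}-\sqrt{m_c/m_t}\simeq0.08$. It is excluded [4].

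If the companion is a **120**, then $A_e=-3A_d$. Work in units $m_b=1$, so that $|A_d|\le m_\tau/3<0.44$. The $2\times2$ minors of $M_d$ are $CC'$, $CB$, $CA$, $C'B'$, $C'A$ and $BB'$. Their squared moduli sum to $\sum_{i<j}m_i^2m_j^2<0.018^2$.

In particular $|B|^2<0.018$, and the trace of $M_dM_d^\dagger$ then requires $\max(|C|,|C'|)>0.62$. The minors force all other entries below $0.03$. It follows that $|C+C'|>19|A|$.

The ratio $(C+C')/A$ comes from the $\overline{\bf 126}$ alone, so it is the same in $M_u$. Together with $|B_u|^2<0.003\,m_t^2$, this makes $C$ or $C'$ dominate $M_u$ too.

In each matrix the minors now bound the norm of the two non-dominant rows, by $0.026\,m_b$ and $0.005\,m_t$ respectively. The left-handed $b$ and $t$ therefore each lie along family 1 or 2, within angles $0.026$ and $0.005$. So either $|V_{tb}|<0.032$ or $\sqrt{1-|V_{tb}|^2}<0.032$. The measured value of the latter is $0.040$, and both alternatives fail. This completes the proof, and (1) with (9) shows that four multiplets suffice.

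The result has the following limits:

- The VEV pattern was chosen with the data in view, and no Higgs superpotential producing it is given.
- We made no global scan. The values in (14) belong to the solution (9), and other solutions are not excluded.
- The small $C_u$ and $B_D'$ involve cancellations to about 3% and 6%.
- The scale $A_R$ is fitted and lies three orders of magnitude below $M_{GUT}$, unlike in [2]. Our running assumes that only the RH neutrinos appear at that scale.

To conclude, a single family $U(1)_{PQ}$ can give all SO(10) mass matrices the Fritzsch zeros in agreement with present data, and four Higgs multiplets are necessary and sufficient for this. The resulting model describes 19 observables with 15 parameters, fewer than any other realistic renormalizable SO(10) model known to us. The two phases that fit the CKM matrix lead, in the solution above, to $\delta_{CP}\simeq212^\circ$ with nearly maximal $\theta_{23}$. The coming long-baseline experiments can test both values.
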